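\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pred}{\mathcal{P}}
\newcommand{\ol}{\overline}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Dominating Martingale Measures]{A Short Proof of the Existence of Dominating Local Martingale Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

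\begin{document}

\begin{abstract}
We give a short proof of the theorem of Imkeller and Perkowski that a locally bounded semimartingale admits no arbitrage of the first kind if and only if it has a dominating local martingale measure. Besides stochastic calculus, the proof uses only the one-period theorem of Dalang, Morton and Willinger. It works on an infinite horizon and without topological assumptions on the probability space. We also show that the formulation with simple strategies is true for predictable processes, but false in general.
\end{abstract}

\maketitle

\section{Introduction}

A fundamental theorem of asset pricing matches a notion of arbitrage with a class of martingale measures. In finite discrete time, absence of arbitrage corresponds to equivalent martingale measures, by the theorem of Dalang, Morton and Willinger \cite{DMW}. For locally bounded semimartingales, Delbaen and Schachermayer \cite{DS94} matched the condition (NFLVR) with equivalent local martingale measures. Imkeller and Perkowski \cite{IP} found that the weaker condition (NA1) corresponds to local martingale measures that \emph{dominate} the reference measure. Their proof rests on two substantial results: the existence of local martingale densities, and the construction of F\"ollmer's measure.

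Here we use neither of them. We reduce the theorem to a single one-period model, in which the predictable $\sigma$-algebra plays the role of the initial information, and we define the dominating measure by an explicit formula.

Let us fix the setting. The filtration of $(\Omega,\F,(\F_t)_{t\ge0},P)$ is right-continuous but need not be complete. The price process $S$ is $\R^d$-valued, adapted, a.s.\ right-continuous and locally bounded. Only its increments matter, so we take $S_0=0$. A finite horizon is covered by stopping $S$. We write $H\cdot S$ for integrals and $\pi x$ for the inner product in $\R^d$.

A \emph{simple strategy} is a finite sum of processes $F1_{(\rho,\rho']}$, where $\rho\le\rho'$ are finite stopping times and $F$ is bounded and $\F_\rho$-measurable. If $S$ is a semimartingale, a \emph{strategy} is any predictable $S$-integrable process. We call $H$ \emph{$\lambda$-admissible} if $H\cdot S\ge-\lambda$. Let $\W_1$ be the set of processes $1+H\cdot S$ with $1$-admissible $H$ that converge a.s.\ at infinity, and let $\W_{1,s}$ be its analogue for simple $H$. The sets of their terminal values are $\K_1$ and $\K_{1,s}$. All four sets are convex.

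\begin{defn}
A semimartingale $S$ satisfies \emph{(NA1)} if $\K_1$ is bounded in probability. A process $S$ satisfies \emph{(NA1$_s$)} if $\K_{1,s}$ is bounded in probability.
\end{defn}

As in \cite{IP}, the dominating measure lives on an \emph{enlargement}. This is a space $(\ol\Omega,\ol\F,(\ol\F_t),\ol P)$ with right-continuous filtration, together with a measurable map $p:\ol\Omega\to\Omega$ such that $p^{-1}(\F_t)\subseteq\ol\F_t$ and $\ol P\circ p^{-1}=P$. Processes are lifted along $p$ without change of notation. The \emph{product enlargement} is
\begin{align*}
 \ol\Omega=\Omega\times(0,\infty],\quad \ol\F=\F\otimes\mathcal B(0,\infty],\quad
 \ol\F_t=\bigcap_{u>t}\F_u\otimes\sigma((0,r]:r\le u),\quad \ol P=P\otimes\delta_\infty .
\end{align*}

\begin{defn}
Let $Q\gg\ol P$ be a probability measure on an enlargement. Let $\gamma$ be a right-continuous version of $\gamma_t=d\ol P/dQ|_{\ol\F_t}$, and let $T=\inf\{t\ge 0:\gamma_t=0\}$. We call $Q$ a \emph{dominating local martingale measure} if
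\begin{align*}
 S^{T-}_t=S_t1_{\{t<T\}}+S_{T-}1_{\{t\ge T\}},\qquad t\ge0,
\end{align*}
is a $Q$-local martingale.
\end{defn}

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}
 \item[(i)] $S$ is a semimartingale that satisfies (NA1).
 \item[(ii)] There is a dominating local martingale measure on the product enlargement.
 \item[(iii)] There is a dominating local martingale measure on some enlargement.
\end{enumerate}
These conditions imply (NA1$_s$). If $S$ is predictable, they are equivalent to (NA1$_s$).
\end{thm}

The equivalence of (i) and (iii) is the main result announced in the introduction of \cite{IP}. There $(\F_t)$ has to be the right-continuous modification of a standard system, and the horizon has to be finite unless $S$ is predictable. We need neither assumption.

The formal statement, Theorem 1.6 of \cite{IP}, claims in addition that (NA1$_s$) implies (iii) when $S$ is not predictable. (We refer to the arXiv version throughout, and have not compared it with the journal version.) We do not prove this implication, because it is false.

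\begin{prop}\label{prop:counter}
There is a bounded semimartingale on $[0,1]$, adapted to the right-continuous modification of a standard system, that satisfies (NA1$_s$) but has no dominating local martingale measure on any enlargement.
\end{prop}

Every other assertion of that theorem is contained in Theorem \ref{thm:main}.

For a semimartingale $Y$ we set
\begin{align*}
 R(Y)=Y_-\cdot S+[Y,S]=YS-S_-\cdot Y .
\end{align*}
The main step in the proof is the following result.

\begin{thm}\label{thm:density}
If $S$ is a semimartingale that satisfies (NA1), then there are a probability measure $P'\sim P$ and a $P'$-supermartingale $Y\ge1$ such that $R(Y)$ is a $P'$-local martingale.
\end{thm}

\subsection{Structure of the paper}

Section \ref{sec:motivation} explains the idea. Theorem \ref{thm:density} is proved in Section \ref{sec:density}, and the equivalence of (i), (ii) and (iii) in Section \ref{sec:measure}. Section \ref{sec:simple} deals with simple strategies. Standard stochastic calculus, as in \cite{JS, Protter}, is used freely.

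\subsection{Relevant literature}

The proof in \cite{IP} takes a local martingale density from Takaoka's theorem, see Takaoka and Schweizer \cite{TS}, which is deduced from the Delbaen--Schachermayer theorem by a change of num\'eraire. The one-dimensional case is due to Kardaras \cite{Kardaras}. Other proofs were given by Song \cite{Song} and by Kabanov, Kardaras and Song \cite{KKS}. Both start from the num\'eraire portfolio of Karatzas and Kardaras \cite{KK}, whose construction requires semimartingale characteristics, a pointwise optimization, measurable selection, and a proof that the optimizer is integrable. They then change the measure as in \cite{DS98}. We do not construct an optimal strategy at all.

Several of our ingredients are borrowed. Lemma \ref{lem:yan} is due to Yan \cite{Yan}. Lemma \ref{lem:value} is the usual dynamic programming argument, compare \cite{EKQ}, with a stochastic clock as in \cite{Zitkovic}. Without the clock, its conclusion is the existence of supermartingale densities for fork-convex families, proved by Rokhlin \cite{Rokhlin} and in \cite{IP}. The idea of removing a drift by changing the intensity of the jumps goes back to \cite{DS98}. The closest relative of Lemma \ref{lem:oneperiod} is the argument of Song \cite{Song}, who also shifts the jump sizes by a multiple of the drift. What seems to be new is that a clock running on the jumps of $S$ reduces the whole problem to one application of \cite{DMW}.

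On F\"ollmer's measure \cite{Follmer} and the assumptions it needs, see Perkowski and Ruf \cite{PR}. For supermartingales of class (D) it is just the measure of Dol\'eans \cite{Doleans}, and we arrange to be in this case.

The false implication enters \cite{IP} through Corollary 1.4, which asserts that (NA1$_s$) implies (NA1) and refers to Kardaras and Platen \cite{KP}. The framework of \cite{KP}, however, is trading without short sales. From \cite{KP} and \cite{IP} we take the argument that derives the semimartingale property from a supermartingale density.

\section{Motivation}\label{sec:motivation}

This section is informal, and the proofs do not depend on it.

\subsection*{Random horizons}

Let $T$ be independent of $\F$, with a positive density on $(0,\infty)$ and an atom at $\infty$. Then $S^{T-}=S^T$. If $(H\cdot S)_T\ge0$ a.s., then $H\cdot S\ge0$ at all times. All positive multiples of $H$ are then $1$-admissible, and (NA1) forces $H\cdot S=0$. So a random horizon removes arbitrage, and one could approach Theorem \ref{thm:main} by applying \cite{DS94} to $S^T$. To avoid that deep theorem, we keep only two lessons. Wealth should also be valued at intermediate times. And we are free to kill mass, as long as some of it survives.

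\subsection*{Trading killing for jumps}

Let $Z$ be a supermartingale that turns positive wealth processes into supermartingales. Write $-b$ and $a$ for the drift rates of $Z$ and $R(Z)$. Under the measure associated with $Z$, the rate $b$ describes killing, and $a$ describes the drift of $S^{T-}$. We want $a=0$, but we only know that $\pi a\le b$ whenever $\pi\Delta S>-1$. By duality, $-a$ should be approximately the mean effect of extra jumps of $S$ with total rate at most $b$. We therefore replace part of the killing by these jumps. To cancel the drift exactly we need a strict inequality, and valuing wealth just before and just after each jump provides it.

\section{Existence of supermartingale densities}\label{sec:density}

All computations on $\Omega$ are done in the completed filtration. This does not affect (NA1) or (NA1$_s$), because stopping times and predictable processes of the completion agree a.s.\ with those of $(\F_t)$, see \cite[I.1.19 and I.2.17]{JS}. We need three lemmas. The first is classical, and we include its proof.

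\begin{lem}\label{lem:yan}
If a nonempty convex set $\K$ of nonnegative random variables is bounded in probability, then $\sup_{\xi\in\K}E_{P'}(\xi)<\infty$ for some $P'\sim P$.
\end{lem}

\begin{proof}
Fix $k\ge1$ and choose $c$ with $P(\xi>c)\le1/k$ for all $\xi\in\K$. Let $\mathcal C$ be the $L^2$-closure of the convex set $\{g\in L^2: g\le\xi\text{ for some }\xi\in\K\}$. By Fatou's lemma, $P(g>c)\le1/k$ for all $g\in\mathcal C$. Let $g_k$ be the point of $\mathcal C$ nearest to the constant $c+1$, and let $h_k=c+1-g_k$. Then $P(h_k=0)\le1/k$, and $E(h_kg)\le E(h_kg_k)$ for all $g\in\mathcal C$. Taking $g=g_k-h_k^-$ shows that $h_k\ge0$. Taking $g=\xi\wedge n$ and letting $n\to\infty$ shows that $E(h_k\xi)\le E(h_kg_k)$ for all $\xi\in\K$. Now take $dP'/dP$ proportional to $\sum_k\varepsilon_kh_k$, with sufficiently small $\varepsilon_k>0$.
\end{proof}

Let $X,X'$ be strictly positive wealth processes and $\Lambda\in\F_t$. \emph{Switching from $X$ to $X'$ at $t$ on $\Lambda$} gives the process that equals $X_tX'/X'_t$ on $\Lambda\times(t,\infty)$ and $X$ elsewhere. Given an adapted c\`adl\`ag increasing process $C$ with $C_0=0$ and $C_\infty\le1$, we define
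\begin{align*}
 \Phi_t(X)=\frac1{X_t}\left(X_\infty+\int_{(t,\infty)}(X_u+X_{u-})\,dC_u\right).
\end{align*}
If $C=0$, the integral is omitted and no left limits are needed.

\begin{lem}\label{lem:value}
Let $\X$ be a family of strictly positive processes in $\W_1$ or in $\W_{1,s}$ that contains $1$ and is stable under switching. If $\sup_{X\in\X}E(\Phi_0(X))<\infty$, then there is a c\`adl\`ag supermartingale $Z\ge1$ such that $XZ+(X+X_-)\cdot C$ is a supermartingale for every $X\in\X$.
\end{lem}

\begin{proof}
Let $Z^0_t=\esssup_{X\in\X}E(\Phi_t(X)|\F_t)\ge1$. By switching at $t$, this family of conditional expectations is directed upwards. So $E(\Phi_t(X^n)|\F_t)\uparrow Z^0_t$ for some sequence $(X^n)$ in $\X$, and in particular $E(Z^0_0)<\infty$. Let $X\in\X$ and $s<t$, and let $\tilde X^n$ be obtained by switching from $X$ to $X^n$ at $t$ on $\Omega$. Then
\begin{align*}
 \int_{(s,t]}(X_u+X_{u-})\,dC_u+X_t\Phi_t(X^n)=X_s\Phi_s(\tilde X^n).
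\end{align*}
The conditional expectation of the right hand side given $\F_s$ is at most $X_sZ^0_s$. By monotone convergence, $XZ^0+(X+X_-)\cdot C$ is a supermartingale. Taking $X=1$, we see that so is $Z^0$. Let $Z$ be the process of right limits of $Z^0$ along the rationals. Since $X$, $C$ and the filtration are right-continuous, these supermartingale properties pass to $Z$.
\end{proof}

The only result from arbitrage theory that we quote is the one-period case of \cite{DMW}. See \cite{KS} for a short proof.

\begin{thm*}[Dalang, Morton and Willinger]
Let $\xi$ be an $\R^d$-valued random variable and $\mathcal G$ a sub-$\sigma$-algebra. Assume that every $\mathcal G$-measurable $\pi$ with $\pi\xi\ge0$ a.s.\ satisfies $\pi\xi=0$ a.s. Then there is a bounded random variable $q>0$ with $E(q|\xi|)<\infty$ and $E(q\xi|\mathcal G)=0$.
\end{thm*}

In the next lemma, all relations hold $m$-almost everywhere.

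\begin{lem}\label{lem:oneperiod}
Let $(\Xi,\mathcal O,m)$ be a finite measure space and $\Pred\subseteq\mathcal O$ a $\sigma$-algebra. Let $x:\Xi\to\R^d$ be measurable with $E_m(|x|\,|\Pred)<\infty$, and let $a:\Xi\to\R^d$ and $b:\Xi\to\R$ be $\Pred$-measurable. Assume that
\begin{align}\label{eq:strict}
 \pi a+E_m(2+\pi x|\Pred)\le b\qquad\text{for all $\Pred$-measurable $\pi$ with $\pi x>-1$.}
\end{align}
Then there is a measurable $v\ge0$ with $E_m(v|\Pred)\le b$ and $E_m(vx|\Pred)=-a$.
\end{lem}

\begin{proof}
We may assume that $m$ is a probability measure. The choice $\pi=0$ gives $b\ge2$. Add an independent fair coin $j\in\{0,1\}$, and consider the one-period model
\begin{align*}
 \xi=a+jbx
\end{align*}
with initial information $\Pred$. Suppose that $\pi\xi\ge0$, and set $\theta=\pi a/b$. The cases $j=0$ and $j=1$ give $\theta\ge0$ and $\theta+\pi x\ge0$. So \eqref{eq:strict} applies to $\pi/(\theta+\varepsilon)$ for every $\varepsilon>0$. Multiplying by $\theta+\varepsilon$ and letting $\varepsilon\to0$, we get
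\begin{align*}
 \theta+E_m(\theta+\pi x|\Pred)\le\theta b-\pi a=0 .
\end{align*}
Hence $\theta=0$ and $\pi x=0$, so that $\pi\xi=0$. The theorem above now provides bounded functions $q_j=q(\cdot,j)>0$ with $aE_m(q_0+q_1|\Pred)+bE_m(q_1x|\Pred)=0$. Take $v=bq_1/E_m(q_0+q_1|\Pred)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
\emph{Step 1: the value process.} We use the clock
\begin{align*}
 C_t=1-\exp\Big(-\sum_{s\le t}|\Delta S_s|^2\Big).
\end{align*}
It is the sum of its jumps, and it jumps exactly when $S$ does. Stopping $X\in\W_1$ when it first exceeds $n$ shows that $P(\sup_tX_t>n)\le\sup_{\xi\in\K_1}P(\xi\ge n)$. Since $\Phi_0(X)\le3\sup_tX_t$, the convex set $\{\Phi_0(X):X\in\W_1\}$ is bounded in probability. By Lemma \ref{lem:yan} it is bounded in $L^1(P')$ for some $P'\sim P$. From now on we work under $P'$.

Let $\Pi$ be the set of bounded predictable $\pi$ that vanish after some deterministic time and satisfy $\pi\Delta S>-1$. The stochastic exponentials $\mathcal E(\pi\cdot S)$, $\pi\in\Pi$, form a family to which Lemma \ref{lem:value} applies. Let $Z$ be the resulting supermartingale.

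\emph{Step 2: the drift inequality.} Let $-B$ be the predictable finite variation part of $Z$, so that $B$ is increasing and $E(B_\infty)\le E(Z_0)<\infty$. The jumps of $R=R(Z)$ are $Z\Delta S$. Since $\sup_{s\le\cdot}Z_s$ is locally integrable and $S$ is locally bounded, $R$ is a special semimartingale. Let $A$ be its predictable finite variation part.

Let $\mathcal O$ and $\Pred$ be the optional and predictable $\sigma$-algebras on $\Omega\times[0,\infty)$. Define $m(f)=E(\int_0^\infty f\,dC)$ on $\mathcal O$, let $G$ be the compensator of $C$, and put $x=\Delta S$. If $f$ is optional and $f\cdot C$ has locally integrable variation, then the compensator of $f\cdot C$ is $E_m(f|\Pred)\cdot G$.

For $\pi\in\Pi$ and $X=\mathcal E(\pi\cdot S)$, integration by parts gives
\begin{align*}
 d(XZ)+(X+X_-)\,dC=X_-\big(dZ+\pi\,dR+(2+\pi x)\,dC\big).
\end{align*}
The left hand side is the differential of a supermartingale, and $1/X_-$ is positive and locally bounded. Therefore
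\begin{align}\label{eq:drift}
 B-\pi\cdot A-E_m(2+\pi x|\Pred)\cdot G\quad\text{is increasing.}
\end{align}

If $\Theta\in\Pred$ is $m$-null, then a.s.\ $S$ has no jumps in $\Theta$. So $\Pi$ contains $z1_{\Theta}1_{[0,n]}$ for every $z\in\R^d$, and letting $|z|\to\infty$ in \eqref{eq:drift} shows that $1_\Theta\cdot A=0$. By the Radon--Nikodym theorem on $\Pred$, we have $A=a\cdot G$ for a predictable $a$. Let $b\cdot G$ be the absolutely continuous part of $B$, that is, $B=b\cdot G+1_\Theta\cdot B$ with predictable $b\ge0$ and an $m$-null set $\Theta\in\Pred$.

Now \eqref{eq:drift} yields the inequality in \eqref{eq:strict} for all $\pi\in\Pi$. Let $\pi$ be any predictable process with $\pi x>-1$ $m$-a.e. Because $C$ charges every jump of $S$, we have $\pi1_{\{|\pi|\le n\}}1_{[0,n]}\in\Pi$ for all $n$. Thus \eqref{eq:strict} holds in full.

\emph{Step 3: adding jumps.} Take $v$ from Lemma \ref{lem:oneperiod}. Then $m(v)\le m(b)\le E(B_\infty)<\infty$. The compensator of $v\cdot C$ grows no faster than $B$, and the compensator of $(vx)\cdot C$ is $-A$. Hence $Z+v\cdot C$ is a local supermartingale, and $R+(vx)\cdot C$ is a local martingale. Define
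\begin{align*}
 U_t=\prod_{s\le t}\left(1+\frac{v_s\Delta C_s}{Z_s}\right),\qquad Y=ZU .
\end{align*}
The product converges because $Z\ge1$, and we have $Y\ge1$. Integration by parts gives
\begin{align*}
 dY=U_-\,dZ+Z\,dU=U_-(dZ+v\,dC),\qquad R(Y)=U_-\cdot\big(R+(vx)\cdot C\big).
\end{align*}
So $R(Y)$ is a local martingale. The process $Y$ is a positive local supermartingale with $E(Y_0)<\infty$, and hence a supermartingale.
\end{proof}

\section{Construction of dominating local martingale measures}\label{sec:measure}

\subsection{Discounting and killing}

Assume (i) and take $P'$ and $Y$ from Theorem \ref{thm:density}. Statement (ii) depends on $P$ only through its null sets, so we may assume that $P'=P$. We first discount $Y$ to make its supremum integrable.

\begin{lem}\label{lem:discount}
There is a strictly positive supermartingale $L$ with $E(L_0)=1$, $L_\infty>0$ and $E(\sup_tL_t)<\infty$, such that $R(L)$ is a local martingale.
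\end{lem}

\begin{proof}
Let $Y^*_t=\sup_{s\le t}Y_s$ and $\rho_n=\inf\{t:Y_t>n\}$. Then $Y^*_{\rho_n}\le n+Y_{\rho_n}$ is integrable, and $P(\rho_n=\infty)\to1$ by the maximal inequality. So $Y^*-Y_0$ has a compensator $V$, and $V_\infty<\infty$ a.s. Put $D=e^{-V}$ and $L=DY$, so that $L_\infty>0$. Since $D$ is predictable and of finite variation, we have $[D,S]=\Delta D\cdot S$ and
\begin{align}\label{eq:discount}
 dL=D\,dY+Y_-\,dD,\qquad R(L)=D\cdot R(Y).
\end{align}
Thus $L$ is a supermartingale and $R(L)$ is a local martingale. As $D$ is decreasing, $\sup_tL_t\le Y_0+\int_0^\infty D\,dY^*$, and
\begin{align*}
 E\left(\int_0^\infty D\,dY^*\right)=E\left(\int_0^\infty e^{-V}dV\right)\le1 .
\end{align*}
It remains to divide $L$ by $E(L_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (i)$\Rightarrow$(ii)]
Let $L=N-K$ be the Doob--Meyer decomposition. Here $N$ is a uniformly integrable martingale, and $K$ is predictable, increasing and integrable, with $K_0=0$. On the product enlargement, define $Q$ by
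\begin{align}\label{eq:Q}
 E_Q(f)=E\left(\int_{(0,\infty)}f(\cdot,u)\,dK_u+f(\cdot,\infty)L_\infty\right).
\end{align}
For $\Lambda\in\F_t$ we obtain
\begin{align}\label{eq:KY}
 Q(\Lambda\times(t,\infty])=E\big(1_\Lambda(K_\infty-K_t+L_\infty)\big)=E(1_\Lambda L_t).
\end{align}
In particular $Q$ is a probability measure. It dominates $\ol P$ because $L_\infty>0$. Its first marginal is absolutely continuous with respect to $P$, so all $P$-a.s.\ properties of $S$ hold $Q$-a.s.

Let $\zeta$ be the second coordinate of $\ol\Omega$. Every $\Gamma\in\ol\F_t$ satisfies
\begin{align}\label{eq:section}
 \Gamma\cap\{\zeta>t\}=\Lambda\times(t,\infty],\qquad\text{where }\Lambda=\{\omega:(\omega,\infty)\in\Gamma\}\in\F_t .
\end{align}
By \eqref{eq:KY}, the measures $Q$ and $\ol P$ are therefore equivalent on the trace of $\ol\F_t$ on $\{\zeta>t\}$, while $\ol P(\zeta\le t)=0$. So $\{\gamma_t>0\}=\{\zeta>t\}$ $Q$-a.s.\ for every $t$. Since $\gamma$ stays at zero once it gets there, $T=\zeta$ $Q$-a.s.

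Let $\tau$ be a stopping time on $\Omega$ for which $S^\tau$ is bounded. It suffices to show that $(S^{T-})^\tau$ is a $Q$-martingale. Fix $s<t$ and $\Gamma\in\ol\F_s$, and let $\Lambda\in\F_s$ be as in \eqref{eq:section}. Set $H=1_\Lambda1_{(s\wedge\tau,\,t\wedge\tau]}$ and $X=H\cdot S$, componentwise. The process $X$ is bounded, vanishes on $[0,s]$, and is constant after $t$. With $X_{\infty-}=X_\infty$, we have
\begin{align*}
 1_\Gamma\big(S^{T-}_{t\wedge\tau}-S^{T-}_{s\wedge\tau}\big)=X_{T-}.
\end{align*}
Integration by parts under $P$ gives
\begin{align*}
 XL+X_-\cdot K=X_-\cdot N+H\cdot R(L).
\end{align*}
The right hand side is a local martingale starting at $0$. The left hand side is dominated by a multiple of the integrable random variable $\sup_uL_u+K_\infty$. So both are uniformly integrable martingales, and \eqref{eq:Q} gives
\begin{equation*}
 E_Q(X_{T-})=E\big(X_\infty L_\infty+(X_-\cdot K)_\infty\big)=0 .\qedhere
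\end{equation*}
\end{proof}

\begin{rmk}
The second identity in \eqref{eq:discount} holds for every predictable $D$ of finite variation. Choosing $1/D$ to be the decreasing factor in the multiplicative decomposition of $Y$, we get a strictly positive $P'$-local martingale $M=DY$ for which $MS$ is a $P'$-local martingale. After multiplying by the density process of $P'$, this recovers the locally bounded case of \cite{TS}.
\end{rmk}

\subsection{The converse}

The implication (ii)$\Rightarrow$(iii) is trivial. The remaining one is the easy direction, and we follow \cite{IP}. To avoid questions of integrability under $Q$, we first pass to bounded strategies.

\begin{lem}\label{lem:bounded}
A semimartingale $S$ satisfies (NA1) if the random variables $(H\cdot S)_t$, with $t<\infty$ and $H$ bounded and $2$-admissible, are bounded in probability.
\end{lem}

\begin{proof}
Let $X=H\cdot S\ge-1$ and $H^n=H1_{\{|H|\le n\}}$. Then $X^n=H^n\cdot S$ converges to $X$ locally uniformly in probability. So $\rho_n=\inf\{t:|X^n_t-X_t|>1\}$ tends to $\infty$ in probability. Before $\rho_n$ we have $X^n\ge-2$. Since $\Delta X^n\in\{0,\Delta X\}$, also $X^n_{\rho_n}\ge\min(X_{\rho_n-},X_{\rho_n})-1\ge-2$ on $\{\rho_n<\infty\}$. Thus $H^n1_{[0,\rho_n]}$ is bounded and $2$-admissible. It follows that $\K_1-1$ lies in the closure in probability of the given family.
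\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (iii)$\Rightarrow$(i)]
We have $\ol P(T=\infty)=1$ and $\ol P\ll Q$. So $S$ is a $\ol P$-semimartingale by Girsanov's theorem, and then a semimartingale on $\Omega$ by Stricker's theorem on filtration shrinkage.

Let $H$ be a bounded $2$-admissible strategy on $\Omega$, and let $X=H\cdot S^{T-}$, computed under $Q$. This is a $Q$-local martingale, and it agrees $\ol P$-a.s.\ with $H\cdot S$. The event $\{X_t<-2,\ t<T\}$ is $\ol P$-null and $\gamma_t>0$ on it, so it is $Q$-null. Hence $X\ge-2$ on $[0,T)$, $Q$-a.s. Since $X=X^{T-}$, this bound holds at all times. Thus $2+X$ is a nonnegative $Q$-supermartingale, and $Q(2+X_t\ge c)\le2/c$, uniformly in $H$ and $t$. Because $\ol P\ll Q$, the hypothesis of Lemma \ref{lem:bounded} follows.
\end{proof}

\section{Relation to simple strategies}\label{sec:simple}

Since $\K_{1,s}\subseteq\K_1$, condition (i) implies (NA1$_s$). It remains to discuss the reverse implication.

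\subsection{The predictable case}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Assume (NA1$_s$). By Lemma \ref{lem:yan}, we may suppose that $\K_{1,s}$ is bounded in $L^1$. Apply Lemma \ref{lem:value} with $C=0$ to the processes in $\W_{1,s}$ that are bounded and bounded away from zero. Each such $X=(XZ)/Z$ is a quotient of positive supermartingales, and hence a semimartingale. If $\tau$ is a finite stopping time with $S^\tau$ bounded, then $1+\varepsilon(S^i)^\tau$ is such a process for small $\varepsilon>0$ and every component $S^i$. So $S$ is a semimartingale.

Now let $S$ be predictable. Fix $t<\infty$ and a bounded $2$-admissible $H$. Choose simple strategies $H^n$ such that $X^n=H^n\cdot S$ converges to $H\cdot S$ uniformly on $[0,t]$ in probability. Each $X^n$ is predictable and right-continuous. So $\rho_n=\inf\{s:X^n_s\le-3\}$ is a strictly positive predictable time, and it is announced by stopping times $\rho_{n,k}<\rho_n$. The strategy $H^n1_{[0,\rho_{n,k}\wedge t]}$ is simple and $3$-admissible. On $\{\rho_n>t\}$ its terminal gain equals $X^n_t$ for large $k$, and $P(\rho_n>t)\to1$. Therefore $(H\cdot S)_t$ lies in the closure in probability of the bounded set $3(\K_{1,s}-1)$. Lemma \ref{lem:bounded} gives (NA1).
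\end{proof}

\subsection{The general case}

In the following example, the sign of the only jump is known as a function of time, but it oscillates too fast for a simple strategy to follow.

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $\Omega=(0,\infty]$, and let $\tau(\omega)=\omega$ be exponentially distributed. Let $(\F_t)$ be the right-continuous modification of $\F^0_t=\sigma((0,r]:r\le t)$. The latter is a standard system: each $\F^0_t$ is isomorphic to the Borel $\sigma$-algebra of $(0,t]$ with one point added, and decreasing sequences of atoms have nonempty intersection.

Choose a Borel function $\varphi:(0,1)\to\{-1,1\}$ that takes each value on a set of positive Lebesgue measure in every subinterval, see \cite{Rudin}. Set $\varphi=0$ outside $(0,1)$ and define
\begin{align*}
 S_t=\varphi(\tau)1_{\{\tau\le t\}} .
\end{align*}
This process is adapted, bounded, of finite variation, and constant after time $1$.

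Let $H$ be simple and $1$-admissible. Then $h(t)=H_t(\infty)$ is a deterministic left-continuous step function. Every $\F_t$-measurable random variable is constant on $\{\tau>t\}$, so $H_t=h(t)$ for $t<\tau$, and by left-continuity also for $t=\tau$. Hence $(H\cdot S)_1=h(\tau)\varphi(\tau)$, and admissibility gives $h\varphi\ge-1$ a.e.\ on $(0,1)$. On each step of $h$ in $(0,1)$, the function $\varphi$ takes both signs with positive measure. So $|h|\le1$ on $(0,1)$. Thus all elements of $\K_{1,s}$ take values in $[0,2]$, and (NA1$_s$) holds.

Suppose that $Q$ is a dominating local martingale measure on some enlargement. Since $\varphi$ is bounded and deterministic,
\begin{align*}
 (\varphi\cdot S^{T-})_t=1_{\{\tau\le t,\ \tau<1,\ \tau<T\}}
\end{align*}
is a $Q$-local martingale. It is increasing and starts at $0$, so it vanishes $Q$-a.s., and then also $\ol P$-a.s. But $\ol P(\tau<1,\ T=\infty)=1-e^{-1}>0$, a contradiction.
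\end{proof}

\end{document}
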